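\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,esint,dsfont,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\1}{\mathds{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\Tl}{T_{\rm lin}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Fronts carrying a continuum of motilities obey a non-local Hamilton--Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cane toads equation, a Fisher--KPP model with heritable motility and non-local competition, for rare mutations and slowly varying habitats. Its fronts are not linearly determined, and Calvez, Henderson, Mirrahimi and Turanova proposed a non-local Hamilton--Jacobi equation to describe them. We prove convergence to the unique solution of that equation for all times, with no restriction on the number of motilities that coexist. In the plane it suffices that the motilities found at any one location differ by a factor less than $25$. We verify this condition for the model with unbounded motility in a class of heterogeneous habitats. In higher dimensions we need a smaller factor, and none is needed if competition only limits births. The main ingredient is a Liouville theorem for a continuum of neutral competitors with unequal diffusion and growth rates, which we obtain from a weighted Fisher information. We also show that, for a constant growth rate, competition at most doubles the arrival time, and that this bound is sharp.
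\end{abstract}

\maketitle

\section{Introduction and Main result}

The large-scale motion of Fisher--KPP fronts is described by geometric optics. If $n$ solves
\[
\e n_t=\e^2\Delta n+r(x)\,n(1-n),
\]
then $-\e\log n$ converges to the solution of a Hamilton--Jacobi equation with an obstacle, whose zero set is the invaded region \cite{Freidlin,ES}. This holds in every dimension and for general habitats $r$. The proofs rest on the comparison principle.

We look for the corresponding statement for the cane toads equation of \cite{BCMV}, in which the motility $\theta>1$ is inherited and subject to mutations:
\begin{equation}\label{eq:toads}
\e f_t=\e^2\theta\Delta_x f+\e^2f_{\theta\theta}+r(x)f(1-\rho),\qquad \rho(t,x)=\int f(t,x,\theta)\,d\theta .
\end{equation}
In the variables $(t/\e,x/\e)$ the mutation rate is $\e^2$ and the habitat varies slowly. Individuals of all traits compete, so there is no comparison principle.

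Calvez, Henderson, Mirrahimi and Turanova \cite{CHMT} found that this kind of competition changes the position of the front at leading order. The lineages that are optimal for the linear problem spend time behind the front, where individuals with other traits prevent their growth. They asked which equation governs the limit, and suggested, for $r=1$,
\begin{equation}\label{eq:HJ}
u_t+\theta|\nabla_xu|^2+|u_\theta|^2+r\,\1_{\{\min_{\theta'}u(t,x,\theta')>0\}}=0 .
\end{equation}
This equation presupposes that $\rho$ tends to $1$ behind the front. That is the main difficulty, because a whole continuum of motilities may coexist there, and $\rho$ then satisfies no closed equation.

We work with a more general model. Let $\Theta\subset\R^m$ be a product of non-trivial closed intervals, bounded or not, and write $z=(x,\theta)\in Z=\R^d\times\Theta$. Consider
\begin{equation}\label{eq:main}
\e f_t=\e^2\mL f+r(z)f\,G(\rho),\qquad \mL=A(z):\nabla_x^2+\Delta_\theta,\qquad \rho=\int_\Theta f\,d\theta,
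\end{equation}
with Neumann conditions on $\partial\Theta$. The competition is either \emph{logistic}, $G(\rho)=1-\rho$, or \emph{birth-limiting}, $G(\rho)=(1-\rho)_+$. The symmetric matrix $A$ and the growth rate $r$ are of class $C^2$ and satisfy $A\geq a_0I$ and $r_-\leq r\leq r_+$, where $a_0,r_->0$. They are bounded by a polynomial in $|\theta|$, uniformly in $x$, and so are their first two derivatives. The initial datum is
\[
f(0,z)=f_0(z)\,e^{-w_0(z)/\e},
\]
where $f_0,w_0\geq0$ are continuous, and $f_0\not\equiv0$ has compact support. We set $u_0=w_0$ on $\supp f_0$ and $u_0=+\infty$ elsewhere. Throughout, $f^\e$ is a non-negative classical solution such that $f^\e$ and $\rho^\e$ are bounded on bounded time intervals, and $u^\e=-\e\log f^\e$.

\subsection*{Abstract characterization of the arrival time}

We read \eqref{eq:HJ} variationally, in the spirit of \cite{CHMT}. The Lagrangian is
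\[
L(z,v)=\tfrac14A(z)^{-1}v_x\cdot v_x+\tfrac14|v_\theta|^2 .
\]
Given a continuous function $T:\R^d\to[0,\infty)$, the \emph{cost} of a trajectory $\bg=(\bx,\btheta)\in H^1([0,t];Z)$ is
\begin{equation}\label{eq:cost}
J_T(\bg)=u_0(\bg(0))+\int_0^t\Big[L(\bg,\dot\bg)-r(\bg)\1_{\{s\leq T(\bx(s))\}}\Big]ds .
\end{equation}
Thus a lineage grows only where the front has not yet passed. Let $U_T(t,z)$ be the least cost of a trajectory with $\bg(t)=z$. We call $T$ an \emph{arrival time on $(0,t_1)$} if, for $0<t<t_1$,
\begin{equation}\label{eq:arrival}
\min_\theta U_T(t,x,\theta)>0\ \text{ when }t<T(x),\qquad \min_\theta U_T(t,x,\theta)=0\ \text{ when }t\geq T(x).
\end{equation}

\begin{proposition}\label{prop:T}
There is exactly one arrival time $T$ on $(0,\infty)$. It is Lipschitz continuous, and $U_T$ is continuous on $(0,\infty)\times Z$.
\end{proposition}

We call $\theta$ a \emph{resident} at $(t,x)$ if $U_T(t,x,\theta)=0$.

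\subsection*{Convergence of the front}

\begin{theorem}\label{thm:main}
There are constants $\kappa_d>1$, with $\kappa_1=81$ and $\kappa_2=25$, such that the following holds. Let $0<t_1\leq\infty$, and assume one of the following:
\begin{enumerate}[(a)]
\item $G(\rho)=(1-\rho)_+$;
\item $G(\rho)=1-\rho$, $A=D(x,\theta)I$, and any two residents $\theta,\theta'$ at a point $(t,x)$ with $t<t_1$ satisfy
\begin{equation}\label{eq:ratio}
D(x,\theta)<\kappa_d\,D(x,\theta').
\end{equation}
\end{enumerate}
Then $u^\e\to U_T$ locally uniformly in $(0,t_1)\times Z$. Moreover, for $0<t<t_1$ and locally uniformly,
\[
\rho^\e\to0\ \text{ in }\{t<T(x)\},\qquad G(\rho^\e)\to0\ \text{ in }\{t>T(x)\}.
\]
\end{theorem}

In particular, all level sets of $\rho^\e$ between $0$ and $1$ converge to the same front, and in case (b) we have $\rho^\e\to1$ behind it. The set of residents may be infinite, and the growth rate may depend on the trait. The next result gives conditions on the data alone.

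\begin{corollary}\label{cor:global}
For logistic competition, the conclusions of Theorem \ref{thm:main} hold with $t_1=\infty$ in each of the following cases.
\begin{enumerate}[(i)]
\item $\Theta$ is bounded, $A=DI$, and $\max_\theta D(x,\theta)<\kappa_d\min_\theta D(x,\theta)$ for each $x$. The growth rate and the initial datum are arbitrary.
\item The equation is \eqref{eq:toads} with $d\leq2$ and $\Theta=[1,\infty)$, the habitat satisfies $r_+\leq5r_-$, and the initial datum satisfies $w_0=0$ and $\supp f_0\subset\{\theta\leq5\}$.
\end{enumerate}
\end{corollary}

A factor $25$ in motility is a factor $5$ in Fisher--KPP speed, which is about the total acceleration reported for the toads in Australia \cite{PBWS}.

\subsection*{A Liouville theorem for neutral competitors}

Mutations are invisible on the scale $\e$ in time and space. What remains behind the front is a family of species that share one carrying capacity.

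\begin{theorem}\label{thm:liouville}
Let $\nu$ be a finite measure. Let $D_\theta$ and $r_\theta$ be measurable and bounded between positive constants, with $\sup D_\theta<\kappa_d\inf D_\theta$. Let $g_\theta\geq0$ be measurable in $\theta$, locally bounded on $(-\infty,0)\times\R^d$ uniformly in $\theta$, and such that
\begin{equation}\label{eq:neutral}
\partial_sg_\theta=D_\theta\Delta g_\theta+r_\theta\,g_\theta(1-\varrho),\qquad\varrho=\int g_\theta\,d\nu(\theta).
\end{equation}
If $\varrho$ is bounded and $\inf\varrho>0$, then $\varrho\equiv1$.
\end{theorem}

Travelling waves show that the assumption $\inf\varrho>0$ is needed.

\subsection*{The size of the hindering phenomenon}

Let $J_{\rm lin}$ and $U_{\rm lin}$ be defined as above with the indicator function in \eqref{eq:cost} replaced by $1$. The arrival time of the linear problem is
\[
\Tl(x)=\inf\{t>0:\min_\theta U_{\rm lin}(t,x,\theta)\leq0\}.
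\]
The slowdown found in \cite{CHMT} is smaller than two percent. In general it can be much larger.

\begin{theorem}\label{thm:hinder}
\begin{enumerate}[(i)]
\item We have $\Tl\leq T\leq(1+r_+/r_-)\Tl$.
\item For constant $r$, the resulting factor $2$ cannot be improved.
\item Increasing the initial datum can strictly increase $T$ at some points. This happens already for $r=1$ and motilities whose ratio is at most $16$.
\end{enumerate}
\end{theorem}

By (iii), no equation for $u$ that has a comparison principle can describe the limit for all data. The example adds slow individuals ahead of fast ones. This is the ``genetic backburn'' proposed in \cite{PST} on the basis of simulations.

\subsection*{Motivation and state of the art}

The Hamilton--Jacobi approach to the cane toads equation was introduced formally in \cite{BCetal}. For bounded traits and a fixed mutation rate, the trait averages out and the limit equation involves $x$ only. This was proved in \cite{BM} for constant motility and in \cite{Turanova} for variable motility on the line. The latter paper gives a uniform bound on the solution, but only $\limsup\rho^\e\geq1$ behind the front. Acceleration for unbounded traits was established in \cite{BMR,BHR}, and geometric optics for local competition in \cite{HPS}.

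The closest work is \cite{CHMT}. It treats \eqref{eq:toads} with $\e=1$, $r=1$ and $d=1$, and locates the front in a weak sense at $\alpha^*t^{3/2}$, with $\alpha^*\approx1.315$ in place of the linear value $4/3$. Equation \eqref{eq:HJ} comes from that paper, as does the cost \eqref{eq:cost} for self-similar fronts. The long-time scaling used there turns the trait space into $(\e,\infty)$, so that the diffusion degenerates in the limit. We do not treat that scaling.

Constrained Hamilton--Jacobi equations are by now standard in adaptive dynamics \cite{PB}. See \cite{CL} for uniqueness without spatial structure, and \cite{JS} for a model with space and constant motility. A Liouville theorem for Fisher--KPP systems with mutations is proved in \cite{GG} by an entropy method. Entropies are used in \cite{SX} to study travelling waves of \eqref{eq:neutral} with finitely many species.

Our integrations by parts are of the kind developed for the Fisher information in \cite{JM,GST}. The uniqueness proof uses the metric of Thompson \cite{Thompson}.

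\subsection*{Notation}

Constants $C$ may change from line to line. They do not depend on $\e\in(0,1]$, but may depend on the bounded time interval under consideration. Trajectories are written in bold, and $\fint$ denotes an average.

\section{Strategy of proof}

\subsection*{Approximation of geometric optics}

Set $V^\e=G(\rho^\e)$. The function $u^\e$ solves
\begin{equation}\label{eq:ue}
u^\e_t+H(z,\nabla u^\e)+rV^\e=\e\mL u^\e,\qquad H(z,p)=A(z)p_x\cdot p_x+|p_\theta|^2 .
\end{equation}
We extract a limit $u$, define its front $T_u$, and show that $u=U_{T_u}$. The inequality $u\leq U_{T_u}$ only requires that weak limits of $V^\e$ be non-negative. The opposite inequality requires much more.

\subsection*{Why saturation on average is not enough}

Suppose that a hole of diameter $\e$, in which $\rho^\e$ stays below $1$, moves through the invaded region at a finite speed. No weak limit detects it. Yet a rare lineage could follow the hole, grow exponentially, and later overtake the front. Theorem \ref{thm:liouville} rules out such holes.

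The usual entropy for \eqref{eq:neutral} is $\varrho-\log g_\theta$, when $r_\theta=1$. It suggests a bound of order $R^d$ for the integral of $(1-\varrho)^2$ on a parabolic cylinder of radius $R$. A moving hole contributes only $R$, so this is not enough. We work one derivative higher, with
\begin{equation}\label{eq:e}
e=\frac12(1-\varrho)^2+\int\frac{|D_\theta-\beta|}{r_\theta}\,\frac{|\nabla g_\theta|^2}{g_\theta}\,d\nu(\theta),
\end{equation}
where $\beta$ is an intermediate motility. This improves $R^d$ to $R^{d-2}$. The weight $|D_\theta-\beta|$ allows us to close the estimate for each trait separately, so the number of traits plays no role.

\subsection*{Running ahead of the front}

An earlier front hinders more lineages and thus delays later arrivals. This is why there is no comparison principle, but it also leads to uniqueness. Suppose that two arrival times differ by a factor at most $\lambda$. A lineage that is ahead of the first front is ahead of the second one if it runs $\lambda$ times faster. It can then pay for its extra speed by waiting at its destination. For constant $r$ this gives back exactly the factor $\lambda$. If the lineage slows down just before it arrives, the factor becomes strictly smaller, and this forces $\lambda=1$.

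\section{The propagation of the front}\label{sec:prop}

\subsection{Some basic estimates}

After even reflections across the faces of $\Theta$, equation \eqref{eq:main} holds on $\R^{d+m}$, with locally Lipschitz coefficients that are $C^2$ in $x$. Folding a trajectory back into $Z$ preserves its cost. We therefore ignore $\partial\Theta$ in local arguments.

Let $Z^\e_s$ be the diffusion with generator $\e\mL$. Its trait component is a reflected Brownian motion, and $A$ is bounded for bounded traits. Hence it does not explode. For bounded times and starting points, it leaves the ball $B_K$ with probability at most $Ce^{-N/\e}$, where $N\to\infty$ as $K\to\infty$. The Feynman--Kac formula reads
\begin{equation}\label{eq:FK}
f^\e(t,z)=\mathbb E_z\Big[f^\e(t-s,Z^\e_s)\exp\Big(\frac1\e\int_0^s(rV^\e)(t-\sigma,Z^\e_\sigma)\,d\sigma\Big)\Big].
\end{equation}
Since $V^\e\leq1$, it gives
\begin{equation}\label{eq:tail}
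f^\e(t,x,\theta)\leq C\exp\Big(\frac{r_+t}{\e}-\frac{(|\theta|-C)_+^2}{Ct\e}\Big).
\end{equation}

\begin{lemma}\label{lem:bound}
For logistic competition, $\rho^\e\leq C$ on bounded time intervals. Hence $|V^\e|\leq C$ for both choices of $G$.
\end{lemma}

\begin{proof}
By \eqref{eq:tail}, there is $K$ such that the traits $|\theta|>K$ contribute at most $C$ to $\rho^\e$, and to any fixed moment of $f^\e$ in $\theta$. Let $\phi(x)=\e^{-d}\exp(-\sqrt{1+|x-x_0|^2/\e^2})$ and $M(t)=\int\phi\rho^\e\,dx$. Testing \eqref{eq:main} with $\phi$, we find
\[
\e M'\leq C(1+M)-r_-\int\phi\,(\rho^\e)^2dx\leq C(1+M)-M^2/C .
\]
Thus $M\leq C$, uniformly in $x_0$. Let $t\geq\e$ and $|\theta|\leq K$. Since $V^\e\leq1$, the local maximum principle for subsolutions \cite[Ch.~VII]{Lieberman} bounds $f^\e(t,z)$ by $C$ times its average on $(t-\e,t)\times B_\e(z)$. Integrating in $\theta$ gives $\rho^\e\leq C$. For $t\leq\e$ we use \eqref{eq:tail}.
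\end{proof}

Let $\dist$ be the Riemannian distance for which $\dist(z,z')^2/4t$ is the least value of $\int_0^tL$ between $z'$ and $z$. Set
\[
S(t,z)=\min_{z'}\big[u_0(z')+\dist(z,z')^2/4t\big].
\]
A bound on $\int L$ bounds first $\btheta$, and then $\bx$. Hence $S(t,z)\to\infty$ as $|z|\to\infty$, uniformly for bounded $t$.

\begin{lemma}\label{lem:compact}
Every sequence $\e\to0$ has a subsequence along which $u^\e$ converges locally uniformly in $(0,\infty)\times Z$. The limit $u$ is continuous, and $|u-S|\leq Ct$.
\end{lemma}

\begin{proof}
We use Varadhan's formula \cite{Varadhan}: for bounded, uniformly elliptic and H\"older continuous coefficients, the heat kernel of $\mL$ satisfies $-4\tau\log p(\tau,z,z')\to\dist(z,z')^2$ as $\tau\to0$, locally uniformly. Paths that leave a large ball $B$ contribute at most $e^{-N/\e}$ to \eqref{eq:FK}, with $N$ as large as we wish. So we may modify the coefficients outside $B$ and apply this formula.

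With $s=t$, we obtain $|u^\e-S|\leq Ct+o(1)$ locally uniformly. Next fix $t,h>0$. For $s\in[h,3h]$ and $z$ in a compact set, we obtain in the same way
\[
u^\e(t+s,z)=-\e\log\int_Be^{-\dist(z,z')^2/4s\e}f^\e(t,z')\,dz'+O(h)+o(1).
\]
The first term on the right is Lipschitz in $(s,z)$, uniformly in $\e$. As $h$ is arbitrary, the family $u^\e$ is asymptotically equicontinuous, and the Arzel\`a--Ascoli argument applies.
\end{proof}

We now fix such a subsequence and set $\underline u(t,x)=\min_\theta u(t,x,\theta)$. This function is continuous, and \eqref{eq:tail} gives
\begin{equation}\label{eq:logrho}
-\e\log\rho^\e\to\underline u\quad\text{locally uniformly in }\{t>0\}.
\end{equation}

\subsection{Proof of the upper bound on $u$}

Set $\Lambda=1+1/(4a_0r_-)$.

\begin{lemma}\label{lem:upper}
We have $u\geq0$. There is a $\Lambda$-Lipschitz function $T_u\geq0$ such that $\{\underline u>0\}=\{0<t<T_u(x)\}$, and $u\leq U_{T_u}$.
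\end{lemma}

\begin{proof}
\textbf{Step one: the sign of $u$.} Suppose that $u<0$ somewhere at a time $t_2$. For small $\eta>0$, the function $u+\eta t$ has a negative infimum on $(0,t_2]\times Z$. Since $u\geq S-Ct$, the infimum is attained, on a compact set. Hence $u^\e+\eta t$ has local minima, relative to $\{t\leq t_2\}$, that approach this set. At these points \eqref{eq:ue} gives $rV^\e\geq\eta$. But $\rho^\e\to\infty$ there by \eqref{eq:logrho}, which is a contradiction.

\textbf{Step two: weak limits of $V^\e$ are non-negative.} Only the logistic case needs a proof. Testing \eqref{eq:main} shows that $\int\psi\,rf^\e V^\e\to0$ for every smooth, compactly supported $\psi(t,z)$ that satisfies the Neumann condition. By density, Lemma \ref{lem:bound} and \eqref{eq:tail}, we may take $\psi=\phi(t,x)/r(z)$ with $\phi$ continuous and compactly supported. Therefore $\rho^\e V^\e\rightharpoonup0$. It remains to note that $V^\e=(V^\e)^2+\rho^\e V^\e$.

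\textbf{Step three: integration along a trajectory.} Let $\bg\in H^1([s,t];Z)$ with $s>0$, and let $\phi_\eta$ be a mollifier. Since $p\cdot v-H(z,p)\leq L(z,v)$, equation \eqref{eq:ue} gives
\[
\frac d{d\sigma}\int u^\e(\sigma,z)\phi_\eta(z-\bg(\sigma))\,dz\leq\int\big[L(z,\dot\bg)-rV^\e+\e\mL u^\e\big]\phi_\eta(z-\bg(\sigma))\,dz .
\]
The last term is $O(\e)$ after integration by parts. Also $V^\e\to1$ in the open set $\{\underline u>0\}$. We let $\e\to0$ using Step two, and then $\eta\to0$ using Fatou's lemma:
\begin{equation}\label{eq:DP}
u(t,\bg(t))\leq u(s,\bg(s))+\int_s^t\big[L(\bg,\dot\bg)-r(\bg)\1_{\{\underline u(\sigma,\bx(\sigma))>0\}}\big]d\sigma .
\end{equation}

Constant trajectories show that $u$ is non-increasing in time, and that $\underline u$ decreases at rate at least $r_-$ while it is positive. This defines $T_u$. If $s>T_u(x)$, choose $\theta$ with $u(s,x,\theta)=0$. Move to $(x',\theta)$ at unit speed, which costs at most $|x-x'|/4a_0$, and then stay at rest. This gives $T_u(x')\leq s+\Lambda|x-x'|$.

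Finally, let $\bg\in H^1([0,t];Z)$ and $\lambda>1$. Apply \eqref{eq:DP} to $\sigma\mapsto\bg(\lambda(\sigma-s_0))$ and use $u(s_0,\cdot)\leq u_0+Cs_0$. If $0<s\leq T_u(\bx(s))$, then $s_0+s/\lambda<T_u(\bx(s))$ for small $s_0$. Letting $s_0\to0$, we get
\[
u(t/\lambda,\bg(t))\leq u_0(\bg(0))+\int_0^t\big[\lambda L-\lambda^{-1}r\1_{\{s\leq T_u(\bx(s))\}}\big]ds .
\]
We conclude by letting $\lambda\to1$.
\end{proof}

\subsection{Proof of the lower bound on $u$}

We need two propositions, which are proved in Sections \ref{sec:T} and \ref{sec:sat} respectively.

\begin{proposition}[Uniqueness]\label{prop:unique}
If $T_1$ and $T_2$ are arrival times on $(0,t_2)$, then $\min(T_1,t_2)=\min(T_2,t_2)$. In particular $U_{T_1}=U_{T_2}$ for $t<t_2$.
\end{proposition}

\begin{proposition}[Saturation]\label{prop:sat}
Assume that $G(\rho)=(1-\rho)_+$. Alternatively, assume that $G(\rho)=1-\rho$, that $A=DI$, and that \eqref{eq:ratio} holds for any two zeros $\theta,\theta'$ of $u(t,x,\cdot)$ with $t<t_2$. Then $V^\e\to0$ locally uniformly in $\{T_u(x)<t<t_2\}$.
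\end{proposition}

\begin{lemma}\label{lem:lower}
Under the assumptions of Proposition \ref{prop:sat}, we have $u=U_{T_u}$ for $t<t_2$. Hence $T_u$ is an arrival time on $(0,t_2)$.
\end{lemma}

\begin{proof}
Fix $t<t_2$. The continuous functions
\[
r_k(s,z)=r(z)\min\big\{1,\,(2-k(s-T_u(x)))_+\big\}
\]
decrease to $r\1_{\{s\leq T_u(x)\}}$, and equal $r$ for $s\leq T_u(x)+1/k$. By Proposition \ref{prop:sat}, $rV^\e\leq r_k+o(1)$ locally uniformly on $[0,t]\times Z$.

The process $Z^\e$ satisfies the large deviation principle with action $\int L$ \cite[Ch.~5]{FW}; we localize to a large ball as before. Since $u_0$ is lower semicontinuous, \eqref{eq:FK} and Varadhan's lemma give
\[
u(t,z)\geq\min_{\bg(t)=z}\Big[u_0(\bg(0))+\int_0^t\big(L(\bg,\dot\bg)-r_k(s,\bg)\big)ds\Big].
\]
The minimizers are bounded in $H^1$, so a subsequence converges weakly and uniformly to some $\bg$. We bound $r_k$ by $r_j$ for $k\geq j$, let $k\to\infty$, and then $j\to\infty$. This gives $u(t,z)\geq J_{T_u}(\bg)\geq U_{T_u}(t,z)$. Lemma \ref{lem:upper} gives the opposite inequality.
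\end{proof}

\subsection{Proof of Proposition \ref{prop:T} and Theorem \ref{thm:main}}

First let $G(\rho)=(1-\rho)_+$. For every limit $u$, Lemma \ref{lem:lower} shows that $T_u$ is an arrival time on $(0,\infty)$. Together with Proposition \ref{prop:unique}, this proves Proposition \ref{prop:T} and the convergence of $u^\e$ in case (a).

In case (b), the hypothesis concerns $U_T$, whereas Proposition \ref{prop:sat} concerns the limit $u$. Let $t_*\geq0$ be maximal such that $u=U_T$ on $(0,t_*]\times Z$, and suppose that $t_*<t_1$. For $t>0$, let $E_t$ be the set of triples $(x,\theta,\theta')$ that violate \eqref{eq:ratio} and satisfy $u(t,x,\theta)=u(t,x,\theta')=0$. These sets are compact and increase with $t$.

The intersection of the $E_t$ over $t>t_*$ is empty. If $t_*>0$, this follows from (b) at time $t_*$. If $t_*=0$, a triple in the intersection gives two zeros of $u_0$, because $u\geq S-Ct$. These are residents at all times, which again contradicts (b).

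Hence $E_{t_2}=\emptyset$ for some $t_2>t_*$. Lemma \ref{lem:lower} and Proposition \ref{prop:unique} give $u=U_T$ for $t<t_2$, contrary to the choice of $t_*$. So every limit equals $U_T$ for $t<t_1$. In both cases, the statements on $\rho^\e$ follow from \eqref{eq:logrho} and Proposition \ref{prop:sat}. \qed

\section{Basic properties of the arrival time}\label{sec:T}

Trajectories with bounded cost and duration start in $\supp f_0$ and have bounded action. They stay in a compact set and are bounded in $H^1$. Since $J_T$ is weakly lower semicontinuous, the minima in the definition of $U_T$ and in \eqref{eq:arrival} are attained. If $T$ is an arrival time on $(0,t_2)$, then $\min(T,t_2)$ is $\Lambda$-Lipschitz. To see this, prolong a trajectory of zero cost as in the proof of Lemma \ref{lem:upper}.

\subsection{Uniqueness -- Proposition \ref{prop:unique}}

\begin{proof}
We may take $t_2<\infty$. Suppose that $\min(T_1,t_0)=\min(T_2,t_0)$ for some $t_0\in[0,t_2)$. It suffices to extend this identity to $t_0+h$ for all $h<\min(h_0,t_2-t_0)$, where $h_0>0$ does not depend on $t_0$.

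\textbf{Step one: restarting at $t_0$.} Let $v=U_{T_1}(t_0,\cdot)=U_{T_2}(t_0,\cdot)\geq0$, with $v=u_0$ if $t_0=0$. Set $\tau_i=\min\{(T_i-t_0)_+,h\}$. These functions are $\Lambda$-Lipschitz. Both vanish exactly where $\min_\theta v(x,\theta)=0$; for $t_0=0$ this follows from the lower semicontinuity of $u_0$. For a trajectory of duration $t\leq h$, set
\[
J_i(\bg)=v(\bg(0))+\int_0^t\big[L-r\1_{\{s\leq\tau_i(\bx(s))\}}\big]ds .
\]
By dynamic programming and \eqref{eq:arrival}, $J_i\geq0$ on all such trajectories.

Fix $x$ with $t:=\tau_1(x)<t':=\tau_2(x)$. Then $0<t<h$, and there is a trajectory with $\bx(t)=x$ and $J_1(\bg)=0$. That is,
\begin{equation}\label{eq:balance}
v(\bg(0))+\int_0^tL\,ds=\int_0^tr\1_{\{s\leq\tau_1(\bx(s))\}}ds=:P\leq r_+t .
\end{equation}
This trajectory is the end of one with $J_{T_1}=0$, so it stays in a fixed compact set. There $L\geq|\dot\bg|^2/C$, and \eqref{eq:balance} shows that $\bg$ has length at most $Ch$. With $r_0=r(\bg(t))$, we deduce that
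\[
|r(\bg(s))-r_0|\leq Ch,\qquad P\leq(r_0+Ch)\,t .
\]

Prolong $\bg$ by staying at rest until time $t'$. Then $0\leq J_2\leq r_+t-r_-(t'-t)$. The roles of $\tau_1$ and $\tau_2$ are symmetric, so there is a smallest $\lambda\in[1,1+r_+/r_-]$ such that
\[
\tau_1\leq\lambda\tau_2\quad\text{and}\quad\tau_2\leq\lambda\tau_1\qquad\text{on }\R^d .
\]

\textbf{Step two: a new schedule for $\bg$.} Let $\delta=t'-t/\lambda>0$. Let $a\in[0,t)$ be the smallest time such that
\begin{equation}\label{eq:cone}
2\Lambda|\bx(s)-x|\leq t'-s/\lambda\qquad\text{for all }s\in[a,t].
\end{equation}
Define
\[
\sigma(s)=\frac s\lambda+\frac\delta2\,\frac{(s-a)_+}{t-a}.
\]
Consider the trajectory that is at $\bg(s)$ at time $\sigma(s)$, and stays at rest from time $\sigma(t)=t'-\delta/2$ until $t'$.

If $s\leq a$ and $s\leq\tau_1(\bx(s))$, then $\sigma(s)\leq\tau_2(\bx(s))$ by the choice of $\lambda$. If $s\geq a$, then \eqref{eq:cone} gives
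\[
\tau_2(\bx(s))\geq t'-\Lambda|\bx(s)-x|\geq\tfrac12(t'+s/\lambda)\geq\sigma(s).
\]
The new trajectory therefore collects a growth of at least $P/\lambda+(r_0-Ch)\delta$ in $J_2$. Since $J_2\geq0$,
\begin{equation}\label{eq:new}
(r_0-Ch)\,\delta\leq v(\bg(0))+\int_0^t\frac{L}{\sigma'}\,ds-\frac P\lambda .
\end{equation}

\textbf{Step three: the strict gain.} Suppose first that $a>0$, and set $b=(t-a)/\lambda$. Equality holds in \eqref{eq:cone} at $s=a$, so $2\Lambda|\bx(a)-x|=b+\delta$. Thus
\[
\int_a^tL\,ds\geq\frac{(b+\delta)^2}{C(t-a)},\qquad\text{while}\qquad\lambda-\frac1{\sigma'}=\frac{(t-a)\,\delta}{b\,(2b+\delta)}\quad\text{on }(a,t).
\]
It follows that $\int_0^tL/\sigma'\leq\lambda\int_0^tL-\delta/C$. By \eqref{eq:balance} and \eqref{eq:new},
\[
(r_0+C^{-1}-Ch)\,\delta\leq(\lambda-\lambda^{-1})P .
\]

Suppose next that $a=0$. Then $\sigma'=\frac12(t'/t+1/\lambda)\geq(\lambda+1)/2\lambda$, and \eqref{eq:new} gives
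\[
(r_0-Ch)\,\delta\leq\Big(\frac{2\lambda}{\lambda+1}-\frac1\lambda\Big)P=\frac{2\lambda+1}{(\lambda+1)^2}(\lambda-\lambda^{-1})P\leq\frac34(\lambda-\lambda^{-1})P .
\]

If $h_0$ is small, both cases give $\delta\leq(1-c)(\lambda-\lambda^{-1})t$ with a fixed $c>0$. Equivalently, $t'/t\leq\lambda-c(\lambda-\lambda^{-1})$. We take the supremum over $x$ and exchange the indices. This yields $\lambda\leq\max\{1,\lambda-c(\lambda-\lambda^{-1})\}$, and so $\lambda=1$.
\end{proof}

\subsection{Comparison with the linear problem -- Theorem \ref{thm:hinder}}

\begin{proof}
Since $U_T\geq U_{\rm lin}$, we have $T\geq\Tl$. Conversely, suppose that a trajectory of duration $t$ ends at the position $x$ and has $J_{\rm lin}\leq0$. Then $J_T\leq r_+t$. After a rest of duration $tr_+/r_-$ its cost is non-positive, unless the front has already arrived. This proves (i).

For (ii) and (iii), let $r=1$, $w_0=0$, $\Theta=[0,12]$ and $k>2$. Let $A=D(\theta)I$, where $D$ is smooth and non-decreasing, equal to $1/4k^2$ on $[0,6]$ and to $1/4$ on $[11,12]$. In particular $L\geq|\dot\bx|^2$. Fix $x$ with $|x|=2+2/k$.

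First let $\supp f_0=\overline B_1\times[11,12]$. Then $\Tl=(|\cdot|-1)_+$. The radial trajectory of unit speed with $\btheta=12$ satisfies $s=\Tl(\bx(s))\leq T(\bx(s))$. Its cost is zero, so $T(x)=1+2/k$.

Now add individuals on $\overline B_2\times[0,1]$. Then $\Tl(x)\leq1+2/k$, and $T=0$ on $\overline B_2$. We claim that $T(x)\geq2$. Otherwise there is a trajectory of zero cost that reaches $x$ at a time $t<2$. It satisfies $\int L\leq t-\tau$, where $\tau$ is the time it spends in $\overline B_2$. In particular its trait changes by at most $2t<4$.

If it starts with $\theta\leq1$, then $\int L\geq k^2(2/k)^2/t>t$, which is impossible. If it starts with $\theta\geq11$, then it crosses the annulus $\overline B_2\setminus B_1$, so $\int L\geq1/\tau$. Hence $t\geq\tau+1/\tau\geq2$, which proves the claim. Letting $k\to\infty$ gives (ii), and taking $k=4$ gives (iii).
\end{proof}

\section{Saturation behind the front -- Proposition \ref{prop:sat}}\label{sec:sat}

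We use the following Widder-type representation; see \cite{LZ}. For a constant positive matrix $A$, every non-negative solution of $\partial_sh=A:\nabla^2h$ on $(-\infty,0)\times\R^d$ has the form
\begin{equation}\label{eq:widder}
h(s,y)=\int e^{p\cdot y+s\,Ap\cdot p}\,\pi(dp)
\end{equation}
for a non-negative measure $\pi$. In particular $h$ is non-decreasing in $s$.

\subsection{The microscopic limit}

\begin{lemma}\label{lem:micro}
Let $\e_n\to0$, and let $(t_n,x_n)\to(t_0,x_0)$ within a compact set $\mathcal K\subset\{t>0\}$. Let $N_n\geq\rho^{\e_n}(t_n,x_n)$ converge to $N<\infty$, and set
\[
F_n(s,y,\theta)=N_n^{-1}f^{\e_n}(t_n+\e_ns,\,x_n+\e_ny,\,\theta).
\]
Along a subsequence, $F_n(s,y,\theta)\,d\theta$ converges narrowly to $g_\theta(s,y)\,d\nu(\theta)$, locally uniformly in $\{s<0\}$. The measure $\nu$ has compact support and mass at most $1$. For $\nu$-almost every $\theta$,
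\begin{equation}\label{eq:micro}
\partial_sg_\theta=A(x_0,\theta):\nabla^2g_\theta+r(x_0,\theta)\,g_\theta\,G(N\varrho),\qquad\varrho=\int g_\theta\,d\nu .
\end{equation}
On each compact subset of $\{s<0\}$, the $g_\theta$ are bounded by a constant that depends only on this subset and on $\mathcal K$. If $N>0$, then $\nu$ is carried by the zeros of $u(t_0,x_0,\cdot)$.
\end{lemma}

\begin{proof}
By \eqref{eq:logrho}, $N_n\geq e^{-C/\e_n}$. By \eqref{eq:tail}, there is $K=K(\mathcal K)$ such that the mass of $F_n$ in $\{|\theta|>K\}$ tends to zero. Let $\nu$ be a narrow limit of $F_n(0,0,\theta)\,d\theta$. The last assertion follows from $u^\e\to u$.

Near a trait $|\theta|\leq K$, use the variables $(s,y,(\theta'-\theta)/\e_n)$. The equation is then uniformly parabolic, and its potential is bounded by Lemma \ref{lem:bound}. We apply the Harnack inequality and the H\"older estimate of Krylov and Safonov \cite[Ch.~VII]{Lieberman}. They bound the $C^\alpha$ norm of $F_n(\cdot,\cdot,\theta)$ on a compact subset of $\{s<0\}$ by $CF_n(0,0,\theta)$. This gives the convergence, with densities $g_\theta$ that are locally bounded in $C^\alpha$, uniformly in $\theta$.

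Finally, test the equation with $\phi(s,y)\psi(\theta)$, where $\psi$ is smooth and satisfies the Neumann condition. The mutation term is $O(\e_n^2)$. Using a countable dense family of test functions, we obtain \eqref{eq:micro} in the sense of distributions for almost every $\theta$. It then holds classically.
\end{proof}

\begin{lemma}\label{lem:positive}
For each compact subset of $\{t>T_u(x)\}$ there is $\delta>0$ such that $\rho^\e\geq\delta$ on this subset for small $\e$.
\end{lemma}

\begin{proof}
Let $\mathcal K\subset\{t>T_u(x)\}$ be a compact neighborhood of the given subset. We claim that there are $\delta,s_0>0$ such that, for small $\e$ and $(t,x)\in\mathcal K$,
\begin{equation}\label{eq:halve}
\rho^\e(t,x)\leq\delta\quad\Longrightarrow\quad\rho^\e(t-\e s_0,x)\leq\tfrac12\rho^\e(t,x).
\end{equation}
Let $C_0$ be the bound on $g_\theta(-1,0)$ from Lemma \ref{lem:micro}, and choose $s_0>1$ with $C_0e^{-r_-(s_0-1)}\leq1/4$. If \eqref{eq:halve} fails for every $\delta$, we apply Lemma \ref{lem:micro} with $N_n=\rho^{\e_n}(t_n,x_n)\to0$, and find $\varrho(-s_0,0)\geq1/2$. But $N=0$, so $e^{-r(x_0,\theta)s}g_\theta$ has the form \eqref{eq:widder} and is non-decreasing in $s$. Hence $\varrho(-s_0,0)\leq1/4$. This proves the claim.

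Suppose that $\rho^\e\leq\delta$ at a point of the given subset. We can then apply \eqref{eq:halve} at least $1/C\e$ times without leaving $\mathcal K$. For small $\e$ this contradicts \eqref{eq:logrho}, since $\underline u=0$ on $\mathcal K$.
\end{proof}

\subsection{Logistic competition}

Let $(t_n,x_n)$ converge to a point of $\{T_u(x)<t<t_2\}$. Apply Lemma \ref{lem:micro} at the points $(t_n+\e_n,x_n)$, with $N_n=N$ equal to the bound in Lemma \ref{lem:bound}. Then $N\varrho$ is bounded, and it is bounded away from zero by Lemma \ref{lem:positive}. Inequality \eqref{eq:ratio} holds on the compact support of $\nu$. Theorem \ref{thm:liouville}, applied with the measure $N\nu$, gives $N\varrho\equiv1$. Evaluating at $(-1,0)$, we find that $\rho^{\e_n}(t_n,x_n)\to1$ along the subsequence. This proves Proposition \ref{prop:sat} in this case.

\subsection{Birth-limiting competition}

Suppose that $\rho^{\e_n}(t_n,x_n)\leq1-\eta$ for some $\eta>0$, along a sequence that converges in $\{t>T_u(x)\}$. Apply Lemma \ref{lem:micro} with $N_n=1$. Then $\varrho\geq\delta$ by Lemma \ref{lem:positive}, and $V:=(1-\varrho)_+\geq0$.

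Let $K^\theta_s$ be the heat kernel of $A(x_0,\theta):\nabla^2$. Since $V\geq0$, we may let the initial time tend to $-\infty$ in Duhamel's formula. We obtain
\[
g_\theta=h_\theta+\Pi_\theta,\qquad \Pi_\theta(s)=\int_{-\infty}^sK^\theta_{s-s'}*(rVg_\theta)(s')\,ds',
\]
where $h_\theta$ has the form \eqref{eq:widder}. Let $c_\theta$ be the mass of the corresponding measure at $p=0$. Then $g_\theta\geq c_\theta$.

For $R\geq2$, let $Q=(-2R^2,-R^2)\times B_R$. On $Q$ we have $K^\theta_{-1-s}(y)\geq R^{-d}/C$. Since $g_\theta(-1,0)\leq C$, this implies
\[
\fint_Qg_\theta\leq C,\qquad\fint_QVg_\theta\leq\frac C{R^2},\qquad\fint_Q\Pi_\theta\leq C\int_{-\infty}^{-R^2}K^\theta_{-1-s'}*(rVg_\theta)(s',0)\,ds' .
\]
The last integral is the tail of $\Pi_\theta(-1,0)$, so it tends to zero as $R\to\infty$. On $Q$, the integrand in \eqref{eq:widder} is at most $Ce^{-R^2Ap\cdot p/2}$. Hence $\fint_Qh_\theta\to c_\theta$. Using dominated convergence in $\theta$, and then $\varrho\geq\delta$, we find
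\[
1-\int c_\theta\,d\nu=\lim_{R\to\infty}\fint_Q(1-\varrho)\leq\lim_{R\to\infty}\frac1\delta\fint_QV\varrho=0 .
\]

On the other hand, \eqref{eq:FK} gives $f^\e(t,z)\geq\mathbb E_z[f^\e(t-\e,Z^\e_\e)]$. By the parametrix construction \cite[Ch.~1]{Friedman}, the density of $(Z^\e_\e-z)/\e$ converges locally uniformly to the Gaussian with coefficients frozen at $z$, uniformly for bounded $z$. Integrating in $\theta$, we conclude that
\[
\liminf_n\rho^{\e_n}(t_n,x_n)\geq\int\big(K^\theta_1*g_\theta(-1,\cdot)\big)(0)\,d\nu\geq\int c_\theta\,d\nu\geq1 .
\]
This contradiction completes the proof of Proposition \ref{prop:sat}. \qed

\section{The weighted Fisher information -- Theorem \ref{thm:liouville}}

For a smooth positive function $g$ on $\R^d$, we write $w=\log g$ and $q=|\nabla w|^2$. Thus $\Delta g=g(\Delta w+q)$. Below, $\chi\geq0$ is smooth and compactly supported in space.

\subsection{An integration by parts}

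\begin{lemma}\label{lem:ibp}
Let $(Y,N)$ be either $(\Delta w,\,d)$ or $(2q+3\Delta w,\,d+8)$. For each $\eta>0$ there is $C=C(d,\eta)$ such that
\[
\int\chi g\,(Y^2+C^{-1}q^2)\leq(1+\eta)N\int\chi g|\nabla^2w|^2+C\int\frac{|\nabla\chi|^2}\chi\,gq .
\]
\end{lemma}

\begin{proof}
We have the two identities
\begin{align*}
\dv(gq\nabla w)&=g\big(q^2+q\Delta w+2\,\nabla^2w\nabla w\cdot\nabla w\big),\\
\dv\big(g(\Delta w\,\nabla w-\nabla^2w\nabla w)\big)&=g\big(q\Delta w-\nabla^2w\nabla w\cdot\nabla w+(\Delta w)^2-|\nabla^2w|^2\big).
\end{align*}
Four times the first plus eight times the second gives
\[
g(2q+3\Delta w)^2=g\big(8|\nabla^2w|^2+(\Delta w)^2\big)+\dv X,\qquad|X|\leq Cg\sqrt q\,(q+|\nabla^2w|).
\]
Moreover $(\Delta w)^2\leq d|\nabla^2w|^2$ and $q\leq C(|2q+3\Delta w|+|\nabla^2w|)$. We multiply by $\chi$, integrate, and apply Young's inequality to $X\cdot\nabla\chi$. This bounds $\int\chi gY^2$ as claimed in the second case, with $\eta/2$ in place of $\eta$. It also gives
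\[
\int\chi gq^2\leq C\int\chi g|\nabla^2w|^2+C\int\frac{|\nabla\chi|^2}\chi\,gq .
\]
In the first case, the bound on $Y^2$ holds pointwise. We conclude in both cases by adding a small multiple of the last inequality.
\end{proof}

\subsection{The differential inequality}

Let $g_\theta$ be as in Theorem \ref{thm:liouville}, and set $V=1-\varrho$. By parabolic regularity, $V$ and $g_\theta$ are smooth, with local bounds that are uniform in $\theta$. After a shift in time, this holds up to $s=0$. Each $g_\theta$ is positive or identically zero, and we discard those that vanish. The local $C^2$ bounds and the positivity imply that $|\nabla g_\theta|^2/g_\theta$ is locally bounded, uniformly in $\theta$. In this subsection we assume only that
\begin{equation}\label{eq:range}
\frac{\sup D_\theta}{\inf D_\theta}<\Big(\frac{d+8}d\Big)^2 .
\end{equation}
The right-hand side is $81$ for $d=1$ and $25$ for $d=2$. Set
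\[
\beta=(\sup D_\theta\,\inf D_\theta)^{1/2},\qquad c_\theta=|D_\theta-\beta|,\qquad\bar c=\sup c_\theta .
\]
We often omit the index $\theta$. In Lemma \ref{lem:ibp}, we choose the first pair $(Y,N)$ if $D\leq\beta$ and the second pair if $D>\beta$. This choice has two consequences. The first is the identity
\begin{equation}\label{eq:choice}
c\,(gq-2\Delta g)=-c\,gY+(D-\beta)\Delta g .
\end{equation}
The second is that, for some $\omega\in(0,1)$ independent of $\theta$,
\begin{equation}\label{eq:room}
Nc\leq8(1-\omega)D .
\end{equation}
Indeed, $d(\beta-D)<8D$ means $\beta/D<(d+8)/d$, and $(d+8)(D-\beta)<8D$ means $D/\beta<(d+8)/d$. Both hold uniformly by \eqref{eq:range}.

\begin{lemma}\label{lem:fisher}
Let $e$ be given by \eqref{eq:e}. There are $\mu>0$ and $C_1=C_1(d,\omega)$ such that, in time-integrated form,
\begin{equation}\label{eq:fisher}
\frac d{ds}\int\chi e+\mu\int\chi e^2\leq\int e\,\Big(\partial_s\chi+\beta\Delta\chi+\bar c\,|\Delta\chi|+C_1\bar c\,\frac{|\nabla\chi|^2}\chi\Big).
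\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step one: a single trait.} We have $\partial_sw=D(\Delta w+q)+rV$. Bochner's formula gives
\[
\partial_s(gq)=D\Delta(gq)-2Dg|\nabla^2w|^2+rVgq+2r\nabla g\cdot\nabla V .
\]
Let $e_\theta=c\,gq/r$. Using $\nabla g\cdot\nabla V=\dv(V\nabla g)-V\Delta g$ and \eqref{eq:choice}, we obtain
\begin{equation}\label{eq:etheta}
\partial_se_\theta=D\Delta e_\theta+2c\dv(V\nabla g)-\frac{2cD}r\,g|\nabla^2w|^2-c\,VgY+(D-\beta)V\Delta g .
\end{equation}
Fix $\eta>0$ with $(1+\eta)(1-\omega)\leq1-2\eta$. We test \eqref{eq:etheta} with $\chi$ and use
\[
c|VY|\leq(1-2\eta)\,rV^2+\frac{c^2Y^2}{4(1-2\eta)r},\qquad
2c\,|V\nabla g\cdot\nabla\chi|\leq\eta\,\chi rgV^2+\frac c\eta\,\frac{|\nabla\chi|^2}\chi\,e_\theta .
\]
We then bound the term in $Y^2$ by Lemma \ref{lem:ibp}. The resulting Hessian term is absorbed, since \eqref{eq:room} gives
\[
\frac{c^2(1+\eta)N}{4(1-2\eta)r}\leq\frac{2cD}r .
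\]
We arrive at
\begin{multline}\label{eq:single}
\frac d{ds}\int\chi e_\theta+\frac1{C_1}\int\chi\,\frac{c^2}r\,gq^2\leq\int e_\theta\Big(\partial_s\chi+D\Delta\chi+C_1c\,\frac{|\nabla\chi|^2}\chi\Big)\\
+\int\chi\big((1-\eta)\,rgV^2+(D-\beta)V\Delta g\big).
\end{multline}

\textbf{Step two: summation over the traits.} We integrate \eqref{eq:single} in time and then against $\nu$. This is allowed because $e_\theta$, $g$ and $\Delta g$ are locally bounded, uniformly in $\theta$. We add the identity
\[
\tfrac12\partial_sV^2=-\int\big(DV\Delta g+rgV^2\big)\,d\nu,
\]
tested with $\chi$. The terms $DV\Delta g$ cancel. What remains of this identity and of the second line of \eqref{eq:single} is
\[
-\eta V^2\int rg\,d\nu+\beta V\Delta V\leq-\eta V^2\int rg\,d\nu+\tfrac\beta2\Delta V^2 .
\]
Since $\inf\varrho>0$, we obtain \eqref{eq:fisher} with $V^2+\int c^2gq^2d\nu$ in place of $e^2$. Finally, $V$ and $\varrho$ are bounded, so the Cauchy--Schwarz inequality gives $e^2\leq C\big(V^2+\int c^2gq^2d\nu\big)$.
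\end{proof}

\subsection{Proof of Theorem \ref{thm:liouville}}

It suffices to show that $e=0$. Let $Q_R=(-R^2,0]\times B_R(y_0)$. Take $\chi=\zeta^4$, where $\zeta$ is a parabolic cutoff function, supported in $Q_{2R}$ and equal to $1$ on $Q_R$. Then \eqref{eq:fisher} gives
\begin{equation}\label{eq:cacc}
\iint\zeta^4e^2\leq\frac C{R^2}\iint_{Q_{2R}\setminus Q_R}\zeta^2e\leq CR^{\frac{d-2}2}\Big(\iint_{Q_{2R}\setminus Q_R}\zeta^4e^2\Big)^{1/2}.
\end{equation}
Hence, for all $R$ and $y_0$,
\begin{equation}\label{eq:morrey}
\iint_{Q_R}e^2\leq CR^{d-2},\qquad\text{and so}\qquad\fint_{Q_R}e\leq\frac C{R^2}.
\end{equation}

If $d\leq2$, then $e$ is square integrable on $(-\infty,0)\times\R^d$. The right-hand side of \eqref{eq:cacc} tends to zero as $R\to\infty$, and $e=0$. This gives $\kappa_1=81$ and $\kappa_2=25$.

Let $d\geq3$. If $\sup D_\theta/\inf D_\theta$ is close to $1$, we may take $\omega=1/2$, and then $C_1$ depends only on $d$. Set
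\[
\chi=\tau^{\frac{1-d}2}e^{-|y|^2/4b\tau},\qquad\tau=1-s,\qquad b=\beta+(1+C_1)\bar c .
\]
By \eqref{eq:morrey} and truncation, this weight is admissible in \eqref{eq:fisher}. With $\xi=|y|^2/(2b\tau)^2$, we have
\[
\partial_s\chi=\Big(\frac{d-1}{2\tau}-b\xi\Big)\chi,\qquad\Delta\chi=\Big(\xi-\frac d{2b\tau}\Big)\chi,\qquad\frac{|\nabla\chi|^2}\chi=\xi\chi .
\]
The bracket in \eqref{eq:fisher} is therefore at most
\[
\frac\chi{2\tau}\Big(d-1-d\,\frac{\beta-\bar c}b\Big).
\]
We choose $\kappa_d>1$ so close to $1$ that this is non-positive. Then $\int\chi e\,dy$ is non-increasing in $s$. By \eqref{eq:morrey}, its average over $\tau\in(R^2,2R^2)$ is at most $C/R$. Letting $R\to\infty$ gives $e=0$. \qed

\section{Unbounded motility -- Corollary \ref{cor:global}}

In case (i), condition \eqref{eq:ratio} holds for all pairs of traits. In case (ii), we must show that two residents at the same point have a ratio less than $25$.

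\textbf{Step one: residents do not change behind the front.} Let $\bar\theta$ be a resident at $(t,x)$, so that $t\geq T(x)$. Let $\bg$ be a trajectory of zero cost ending at $(x,\bar\theta)$. Let $s_0$ be the last time at which $s\leq T(\bx(s))$. The cost up to $s_0$ is non-negative, and the cost after $s_0$ is $\int L$. Both must vanish, so $\bg$ is constant after $s_0$, and $s_0=T(x)$.

If $T(x)=0$, it follows that $1\leq\bar\theta\leq5$. Otherwise we write $T=T(x)$ and restrict $\bg$ to $[0,T]$. It minimizes the cost among all trajectories with $\bx(T)=x$, and $\int_0^TL\leq r_+T$. In particular,
\begin{equation}\label{eq:top}
\bar\theta\leq5+2\sqrt{r_+}\,T .
\end{equation}

\textbf{Step two: the distance travelled.} Let $\ell=|x-\bx(0)|$, which is positive because $T>0$. Set $b=(3\ell/4)^{2/3}$. Consider the path on $[0,1]$ that starts from $\bg(0)$, with trait $\btheta(0)+b(2s-s^2)$ and velocity $\frac32(2s-s^2)(x-\bx(0))$. It reaches $x$ with action at most $b^2/3+3\ell^2/8b=b^2$. We run it in time $b/\sqrt{r_-}$ and then stay at rest. This shows that $T\leq2b/\sqrt{r_-}$, that is,
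\begin{equation}\label{eq:far}
\ell^2\geq\tfrac29\,r_-^{3/2}\,T^3 .
\end{equation}

\textbf{Step three: a lower bound on the trait.} Since $r$ does not depend on $\theta$, changing $\btheta$ affects only the action. Hence $\btheta$ is non-decreasing, as otherwise its running maximum would have a smaller action. Comparing $\btheta$ with $\btheta+\eta s$ and letting $\eta\downarrow0$, we get $\int s|\dot\bx|^2/4\btheta^2\leq\bar\theta/2$. Therefore
\[
\int_0^Ts|\dot\bx|^2ds\leq2\bar\theta^3,\qquad\int_0^T|\dot\bx|^2ds\leq4\bar\theta\,r_+T .
\]
Write $\bar\theta=\vartheta\sqrt{r_+}\,T$. The Cauchy--Schwarz inequality with the weight $s+T/1000$ gives
\[
\ell^2\leq\log(1001)\,\big(2\vartheta^3+0.004\,\vartheta\big)\,r_+^{3/2}\,T^3 .
\]
If $\vartheta\leq1/10$, the numerical factor is less than $0.017$. This contradicts \eqref{eq:far}, because $\frac29\,5^{-3/2}>0.019$. Thus every resident $\bar\theta'$ at $x$ satisfies $\bar\theta'>\sqrt{r_+}\,T/10$, as well as $\bar\theta'\geq1$. By \eqref{eq:top}, $\bar\theta<5\bar\theta'+20\bar\theta'=25\bar\theta'$. \qed

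\section{Conclusion and perspectives}

In the regime of rare mutations, the equation proposed in \cite{CHMT} determines a unique front. It describes the population for all times and in every dimension when competition only limits births. For logistic competition, it does so as long as coexisting motilities satisfy \eqref{eq:ratio}, however many of them there are.

We have not been able to remove \eqref{eq:ratio}, and we do not expect the constants $\kappa_d$ to be sharp. The condition enters only through Theorem \ref{thm:liouville}. In particular, Lemmas \ref{lem:upper} and \ref{lem:positive} hold without it, so every limit has a Lipschitz front behind which $\rho^\e$ stays away from zero. A Liouville theorem for \eqref{eq:neutral} with an arbitrary ratio would make Theorem \ref{thm:main}(b) unconditional, with no other change in the proof.

The long-time scaling of \cite{CHMT} also lies outside our assumptions. There the motility vanishes at the boundary of the trait space, and both the Lipschitz bound on $T$ and the Harnack inequality in Lemma \ref{lem:micro} degenerate.

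\end{document}
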